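\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\J}{\mathbf{J}}
\newcommand{\DA}{\mathbf{DA}}
\newcommand{\Prog}[1]{\mathcal{P}(#1)}
\newcommand{\gap}[1]{\langle #1\rangle}
\DeclareMathOperator{\alp}{alph}

\begin{document}
\title{A Short Proof that Programs over Monoids in $\J$ Recognise
       All Threshold Dot-depth One Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Monoids in $\J$ can only test their input for subwords, but programs over them
can sometimes detect factors. Grosshans made this precise by proving that such
programs recognise every threshold dot-depth one language. We give a short,
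self-contained proof of his theorem, with programs of linear length. It rests on
two observations. First, sorting the instructions suitably lets a program search
for a subword while stepping back by prescribed amounts. Second, a search for
many copies of a word $u$, with a step back after each, either finds $u$ as a
factor or finds a large power of $u$ as a subword. Independently, we also give a
direct proof of Grosshans's algebraic characterisation of these languages, which
avoids Costa's theorem.
\end{abstract}

\section{Introduction}

Programs over finite monoids turn questions about small circuit classes into
questions of algebra. Barrington~\cite{Bar89} and Barrington and
Thérien~\cite{BT88} showed that programs of polynomial length capture
$\mathsf{NC}^1$, and that restricting the monoids to suitable varieties yields
subclasses such as $\mathsf{AC}^0$ and $\mathsf{ACC}^0$. The classes obtained in
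this way are determined by the regular languages they contain~\cite{MPT91}, so
one wants to know these languages for each variety.

The answer can be surprising even for a small variety. Through morphisms, the
monoids in $\J$ recognise exactly the piecewise testable languages~\cite{Sim75}.
Yet Grosshans, McKenzie and Segoufin~\cite{GMS17} found programs over such a
monoid for $(a+b)^*ac^+$, a language that requires two letters to be adjacent.
Grosshans~\cite{Gro20,Gro-ext} extended their back-and-forth reading of the
input, which he calls \emph{feedback-sweeping}, to the whole class of
\emph{threshold dot-depth one languages}. Their basic test accepts a word if it
contains $u$ as a factor or $u^l$ as a subword. His main theorem states that all
these languages are recognised by polynomial-length programs over monoids in
$\J$.

His proof~\cite[Subsection~4.2]{Gro-ext}, the only one we know of, has three
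stages. An induction first puts the language in a normal form that records
exactly how often each factor occurs as a subword. A sweeping program then
handles each piece, relying on the absence of one further occurrence. Both
stages need the letters of each factor to be distinct, and a third stage removes
this assumption by tagging letters with their positions modulo an integer.

We prove the same theorem without the normal form, the assumption of distinct
letters or the tagging. We keep the idea behind feedback-sweeping: when the
input is reread, a missing factor forces extra subword occurrences. What changes
is that we do not count these occurrences. We repeat the search a fixed number
of times. Every round that misses the factor advances by at least one position,
so enough failures produce $u^l$ as a subword, and in that case we were supposed
to accept anyway. Since this test asks only for the presence of something, such
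tests can simply be concatenated.

The article~\cite{Gro-ext} also proves that the threshold dot-depth one
languages are the dot-depth one languages recognised by monoids in $\DA$. It
derives this from a theorem of Costa~\cite{Cos00}, obtained by profinite
methods. As a complement, we give an elementary proof of this characterisation.

\paragraph{Organisation of the paper.}
Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:main} contains
the whole proof of the main theorem and relies on no outside result.
Section~\ref{sec:algebra} proves the algebraic characterisation and is not used
in that proof. Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Words, monoids and programs}

\paragraph{Words and languages.}
Throughout, $\Sigma$ is a finite non-empty alphabet. The letter at position $p$
of a word $w$ is $w_p$, and $\alp(w)$ is the set of letters of $w$. A
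\emph{subword} of $w$ is a subsequence of its letters, and a \emph{factor} is a
subword that occupies consecutive positions. For $u_1,\dots,u_k\in\Sigma^+$ with
$k\geq1$, let
$[u_1,\dots,u_k]=\Sigma^*u_1\Sigma^*\cdots\Sigma^*u_k\Sigma^*$. A language has
\emph{dot-depth one} if it is a Boolean combination of such languages and of
languages $u\Sigma^*$ and $\Sigma^*u$ with $u\in\Sigma^+$.

\paragraph{Varieties.}
In a finite monoid, $\omega$ denotes a positive integer such that every
$x^\omega$ is idempotent. The variety $\J$ consists of the finite monoids
satisfying $(xy)^\omega x=(xy)^\omega=y(xy)^\omega$, and $\DA$ of those
satisfying $(xy)^\omega x(xy)^\omega=(xy)^\omega$.

\paragraph{Programs over monoids.}
A \emph{program} over a finite monoid $M$ on $\Sigma^n$ is a sequence
$P=(p_1,g_1)\cdots(p_s,g_s)$ of \emph{instructions}, where $1\leq p_i\leq n$ and
$g_i\colon\Sigma\to M$. Its \emph{length} is $s$, and its value on
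$w\in\Sigma^n$ is $P(w)=g_1(w_{p_1})\cdots g_s(w_{p_s})$. Programs
$(P_n)_{n\geq0}$ over $M$ \emph{recognise} $L\subseteq\Sigma^*$ if for each $n$
there is $F_n\subseteq M$ with $L\cap\Sigma^n=P_n^{-1}(F_n)$. We write
$\Prog{\J}$ for the class of languages recognised by programs of polynomial
length over a monoid in $\J$, and $\Prog{\J,n}$ for the subclass obtained with
length $O(n)$.

Both classes are closed under Boolean operations. For a complement, complement
each $F_n$. For an intersection, run the two programs one after the other in the
product of their monoids, each in its own coordinate.

\subsection{Testing for a subword in \texorpdfstring{$\J$}{J}}

We use a classical family of monoids (see~\cite{Str80,ST88}). For $r\geq1$, the
\emph{Catalan monoid} $C_r$ consists of the non-decreasing maps $x$ from
$\{0,\dots,r\}$ to itself, written on the right, such that $i\leq i\cdot x$ for
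all $i$. The pointwise order on $C_r$ is compatible with the product and has the
identity $1$ as its least element. Thus $(xy)^\omega x$ and $y(xy)^\omega$ both
lie between $(xy)^\omega$ and $(xy)^{2\omega}=(xy)^\omega$, and so $C_r\in\J$.

For $1\leq t\leq r$, let $c_t\in C_r$ send $t-1$ to $t$ and fix all other
points. A product of terms from $\{1,c_1,\dots,c_r\}$ sends $0$ to $r$ exactly
when $c_1,\dots,c_r$ is a subsequence of its terms. All our programs over $C_r$
accept when their value sends $0$ to $r$.

\section{Regular Languages in \texorpdfstring{$\Prog{\J}$}{P(J)}}
\label{sec:main}

\subsection{Threshold dot-depth one languages}

\begin{definition}[Grosshans~\cite{Gro-ext}]
For $u\in\Sigma^+$ and $l\geq1$, let $[u]_l$ be the set of words having $u$ as a
factor or $u^l$ as a subword. For $u_1,\dots,u_k\in\Sigma^+$ with $k\geq1$, let
$[u_1,\dots,u_k]_l=[u_1]_l\cdots[u_k]_l$. A \emph{threshold dot-depth one
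language} is a Boolean combination of such languages and of languages
$u\Sigma^*$ and $\Sigma^*u$ with $u\in\Sigma^+$.
\end{definition}

Here is the main theorem of~\cite{Gro-ext}, with the length of the programs made
explicit.

\begin{theorem}
\label{thm:main}
All threshold dot-depth one languages lie in $\Prog{\J,n}$, and hence in
$\Prog{\J}$.
\end{theorem}

We shall show that programs can search for a slight generalisation of subwords,
and that $[u_1,\dots,u_k]_l$ is a finite union of such searches.

\subsection{Subwords with backward steps}

\begin{definition}
A \emph{pattern} is an expression
$\pi=a_1\gap{d_1}a_2\cdots\gap{d_{r-1}}a_r$, where $r\geq1$, the $a_t$ are
letters and the $d_t$ are integers, possibly negative. An \emph{occurrence} of
$\pi$ in $w$ is a sequence of positions $p_1,\dots,p_r$ of $w$ such that
\[
    w_{p_t}=a_t\quad(1\leq t\leq r)
    \qquad\text{and}\qquad
    p_{t+1}\geq p_t+d_t\quad(1\leq t<r).
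\]
It \emph{starts} at $p_1$ and \emph{ends} at $p_r$. We write $L(\pi)$ for the
set of words in which $\pi$ occurs.
\end{definition}

We omit $\gap{1}$ from the notation. A non-empty word is therefore a pattern,
whose occurrences are its occurrences as a subword. An occurrence of $\pi\pi'$
is an occurrence of $\pi$ together with one of $\pi'$ that starts after the
first one ends.

Patterns with gap constraints are familiar in string
matching~\cite{DKMS22}, including those with negative gaps~\cite{FG06}. What
matters here is that the gaps are bounded only from below.

\begin{lemma}
\label{lem:program}
If the pattern $\pi$ has $r$ letters, then $L(\pi)$ is recognised by programs of
length $rn$ over $C_r$.
\end{lemma}

\begin{proof}
Let $f_t\colon\Sigma\to C_r$ send $a_t$ to $c_t$ and every other letter to $1$,
and let $D_t=d_1+\dots+d_{t-1}$, with $D_1=0$. The program consists of all
instructions $(p,f_t)$ with $1\leq p\leq n$ and $1\leq t\leq r$, sorted by
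increasing $p-D_t$, with ties broken by increasing $t$. Then
\[
    (p,f_t)\text{ precedes }(q,f_{t+1})
    \iff p-D_t\leq q-D_{t+1}
    \iff q\geq p+d_t.
\]
So $c_1,\dots,c_r$ is a subsequence of the elements output on $w$ exactly when
$\pi$ occurs in $w$.
\end{proof}

For example, the program for $ab\gap{-1}ab$ reads positions $i,i+1,i,i+1$ for
successive values of $i$, skipping those outside the input. This is a form of
feedback-sweeping.

\subsection{Detecting a factor}

For a word $u$ of length $m\geq1$ and for $l\geq1$, define the pattern
\[
    \pi_l(u)=u\,\gap{1-m}\,u\,\gap{1-m}\cdots\gap{1-m}\,u
    \qquad\text{with $l(m+1)$ copies of $u$.}
\]
The step back is just long enough for a copy that occupies consecutive positions
to be used again.

\begin{lemma}
\label{lem:factor}
Let $p$ and $q$ be positions of a word $w$.
\begin{enumerate}
\item If $w_p\cdots w_q=u$, then $\pi_l(u)$ has an occurrence that starts at $p$
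      and ends at $q$.
\item If $\pi_l(u)$ has an occurrence that starts at $p$ and ends at $q$, then
      $p\leq q$ and $w_p\cdots w_q\in[u]_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first item, place every copy of $u$ on the positions $p,\dots,q$. This
is allowed because $p=q+1-m$.

For the second, let the $j$-th copy of $u$ start at $s_j$ and end at $e_j$. Each
copy is an occurrence of $u$ as a subword, and
\[
    s_j\;\leq\;e_j+1-m\;\leq\;s_{j+1}.
\]
The sequences $(s_j)$ and $(e_j)$ are thus non-decreasing, so all copies lie
within $w_p\cdots w_q$. If $s_j=e_j+1-m$ for some $j$, then the $j$-th copy is a
factor. Otherwise $(s_j)$ is strictly increasing, and so
\[
    s_{j+m+1}\;\geq\;s_{j+1}+m\;>\;e_j
\]
whenever the left-hand side is defined. Each of the copies numbered
$m+1,\,2(m+1),\,\dots,\,l(m+1)$ then starts after the previous one ends, and
together they form the subword $u^l$.
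\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Boolean closure, it is enough to treat the three kinds of generators.

Let $u=a_1\cdots a_m$, and define $f_t$ as in Lemma~\ref{lem:program}. For
$n\geq m$, the program $(1,f_1)\cdots(m,f_m)$ over $C_m$ recognises $u\Sigma^*$,
and $(n-m+1,f_1)\cdots(n,f_m)$ recognises $\Sigma^*u$. For $n<m$, use the empty
program, which rejects.

For the remaining generators, Lemma~\ref{lem:program} leaves us only to check
that
\begin{equation}
\label{eq:union}
    [u_1,\dots,u_k]_l=\bigcup L(\rho_1\cdots\rho_k),
\end{equation}
where the union is over all choices of
$\rho_i\in\{u_i^l,\,\pi_l(u_i)\}$ for $1\leq i\leq k$.

Suppose $w=v_1\cdots v_k$ with $v_i\in[u_i]_l$. By the first item of
Lemma~\ref{lem:factor}, one of the two choices for $\rho_i$ occurs in $v_i$.
These occurrences together form an occurrence of $\rho_1\cdots\rho_k$ in $w$.

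Conversely, an occurrence of $\rho_1\cdots\rho_k$ in $w$ consists of occurrences
of the $\rho_i$, starting at $p_i$ and ending at $q_i$, with $q_i<p_{i+1}$. We
have $p_i\leq q_i$ and $w_{p_i}\cdots w_{q_i}\in[u_i]_l$. This is clear when
$\rho_i=u_i^l$, and is the second item of Lemma~\ref{lem:factor} otherwise.
Since $\Sigma^*[u_i]_l\Sigma^*=[u_i]_l$, it follows that
$w\in[u_1]_l\cdots[u_k]_l$.
\end{proof}

\section{Algebraic characterisation of threshold dot-depth one languages}
\label{sec:algebra}

The proof of the main theorem is complete. We now turn to the second theorem
that Grosshans proves about this class~\cite[Section~5]{Gro-ext}.

\begin{theorem}
\label{thm:algebra}
The threshold dot-depth one languages are exactly the dot-depth one languages
recognised by a morphism into a monoid in $\DA$.
\end{theorem}

The idea is that wherever a large power of $u$ occurs as a subword, we can
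insert $u$ as a factor without a monoid in $\DA$ noticing. We use one standard
property of $\DA$ (see~\cite{TT02,DGK08}):
\begin{quote}
$(*)$ If $e$ is an idempotent of $M\in\DA$, and $g$ is a product of elements $a$
such that $e\in MaM$, then $ege=e$.
\end{quote}

A \emph{list} is a tuple $\bar u=(u_1,\dots,u_k)$ of non-empty words with
$k\geq1$, and its \emph{size} is $|u_1\cdots u_k|$. Clearly
$[\bar u]\subseteq[\bar u]_{l'}\subseteq[\bar u]_l$ for $l\leq l'$. Moreover,
$[\bar u]_l$ is the union of the languages $[\bar v]$, where $\bar v$ is
obtained from $\bar u$ by either keeping each $u_i$ or replacing it with the
sequence of letters of $u_i^l$.

For $\emptyset\neq B\subseteq\Sigma$ and $K\geq1$, call a word
\emph{$(B,K)$-rich} if it is a product of $K$ \emph{blocks}, each with alphabet
exactly $B$. Such words are a usual tool for $\J$ and $\DA$ (see for
instance~\cite{PRZ13}), and the next two lemmas are folklore.

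\begin{lemma}
\label{lem:DA}
Let $h\colon\Sigma^*\to M$ be a morphism with $M\in\DA$, and let $s,t$ be
$(B,K)$-rich with $K\geq|M|$. Then $h(szt)$ is the same for all $z\in B^*$.
\end{lemma}

\begin{proof}
Two of the $K+1$ prefixes of $s$ made of whole blocks have the same image. So
$s=s_1s_2s_3$ with $\alp(s_2)=B$ and $h(s_1)=h(s_1)e$, where $e=h(s_2)^\omega$.
Symmetrically, $t=t_1t_2t_3$ with $\alp(t_2)=B$ and $h(t_3)=fh(t_3)$, where
$f=h(t_2)^\omega$. For every $g\in h(B^*)$, property $(*)$ gives
$egf=eg(fef)=(egfe)f=ef$. Taking $g=h(s_2s_3zt_1t_2)$, we get
$h(szt)=h(s_1)\,ef\,h(t_3)$.
\end{proof}

\begin{lemma}
\label{lem:rich}
Let $u\in\Sigma^+$ and $K\geq1$. If $|\alp(v)|\leq c$ and $u^{(2K)^c}$ is a
subword of $v$, then $v$ has a factor $st$, where $s$ and $t$ are $(B,K)$-rich
for some $B\supseteq\alp(u)$.
\end{lemma}

\begin{proof}
We use induction on $c$. For $c=0$ the hypothesis cannot hold. For $c\geq1$, cut
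$v$ into $2K$ factors, each having $u^{(2K)^{c-1}}$ as a subword. If all of them
have alphabet $\alp(v)$, we are done. Otherwise the induction hypothesis applies
to one of them.
\end{proof}

Threshold languages have the same invariance property as morphisms into $\DA$.

\begin{lemma}
\label{lem:invariance}
Let $\bar u$ be a list of size at most $m$, let $s,t$ be $(B,K)$-rich with
$K\geq(l+1)m$, and let $x,y\in\Sigma^*$. Then whether $xszty\in[\bar u]_l$ does
not depend on $z\in B^*$.
\end{lemma}

\begin{proof}
Suppose $xszty\in[\bar u]_l$, and choose successive occurrences of each $u_i$ as
a factor or of $u_i^l$ as a subword. A chosen factor that crosses from $x$ into
$s$ ends within the first $m$ blocks of $s$. One that crosses from $t$ into $y$
starts within $t$. Keep these factors, and all chosen positions in $x$ or $y$.

The other chosen positions lie in $szt$, so they carry letters of $B$. For each
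chosen factor $u_i$ among them, ask for the subword $u_i^l$ instead. What
remains to be placed is then a subword over $B$ of length at most $lm$, and it
fits in the last $lm$ blocks of $s$. The new occurrences avoid $z$, so they
remain valid when $z$ is changed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebra}]
Let $L$ be a threshold dot-depth one language. It has dot-depth one, because
each $[\bar u]_l$ is a finite union of languages $[\bar v]$. Take $K$ larger
than the lengths of the prefixes and suffixes tested in an expression for $L$,
and large enough for Lemma~\ref{lem:invariance} to apply to each $[\bar u]_l$ in
that expression. Then $szt$ and $st$ are syntactically equivalent for $L$
whenever $s,t$ are $(B,K)$-rich and $z\in B^*$. For words $x,y$ with $xy$
non-empty, the choice $s=t=(xy)^{K\omega}$ and $z=x$ gives the identity of $\DA$
in the syntactic monoid of $L$. When $xy$ is empty, the identity is trivial.

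Conversely, let $L$ have dot-depth one and be recognised by
$h\colon\Sigma^*\to M$ with $M\in\DA$. For $m\geq1$, let $U$ be the finite set
of lists of size at most $m$. Let $E(w)$ record the prefixes and the suffixes of
$w$ of length at most $m$, and let $D(w)=\{\bar u\in U\mid w\in[\bar u]\}$. Fix
$m$ so that $E(w)$ and $D(w)$ determine whether $w\in L$. Define
\begin{gather*}
    l_0=1,\qquad K_j=(l_j+1)m+|M|,\qquad l_{j+1}=(2K_j)^{|\Sigma|},\\
    T_j(w)=\{\bar u\in U\mid w\in[\bar u]_{l_j}\}.
\end{gather*}

\begin{claim}
If $T_j(w)=T_{j+1}(w)$, then there is a word $\hat w$ with $h(\hat w)=h(w)$,
$E(\hat w)=E(w)$ and $D(\hat w)=T_j(w)$.
\end{claim}

The sets $T_j(w)$ form a decreasing chain of subsets of $U$, so the hypothesis
of the claim holds for some $j\leq|U|$. Suppose $w$ and $w'$ agree on $E$ and on
$T_0,\dots,T_{|U|+1}$. Applying the claim to both with the same $j$ gives words
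$\hat w$ and $\hat w'$ that agree on $E$ and $D$. Hence
\[
    w\in L\iff\hat w\in L\iff\hat w'\in L\iff w'\in L.
\]
Thus $L$ is a Boolean combination of the finitely many tests recorded by
$E,T_0,\dots,T_{|U|+1}$, so it is threshold dot-depth one.

It remains to prove the claim. An \emph{expansion} replaces a word $xsty$ by
$xs\,tzs\,ty$, where $s,t$ are $(B,K_j)$-rich and $z\in B^*$ for some $B$. It
preserves $E$, as $|s|,|t|\geq m$. It preserves $h$ and $T_j$ by
Lemmas~\ref{lem:DA} and~\ref{lem:invariance}. It also preserves any sequence of
successive factors of length at most $m$: those starting in $xs$ survive in the
prefix $xst$, and the others in the suffix $ty$. So an expansion never removes
an element from $D$ or from $T_{j+1}$.

Among the words obtained from $w$ by zero or more expansions, choose $\hat w$
with $|D(\hat w)|$ as large as possible. Then
$D(\hat w)\subseteq T_j(\hat w)=T_j(w)$. For the other inclusion, let
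$\bar u\in T_j(w)=T_{j+1}(w)\subseteq T_{j+1}(\hat w)$, and write
$\hat w=v_1\cdots v_k$ with $v_i\in[u_i]_{l_{j+1}}$. Whenever $u_i$ is not a
factor of $v_i$, Lemma~\ref{lem:rich} provides an expansion inside $v_i$ with
$z=u_i$. These expansions turn $\hat w$ into a word of $[\bar u]$ and remove
nothing from $D$. By the choice of $\hat w$, we already had
$\bar u\in D(\hat w)$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Identity~\eqref{eq:union} explains why programs over monoids in $\J$ recognise
threshold dot-depth one languages. Each basic language $[u_1,\dots,u_k]_l$ is a
finite union of subword searches with bounded backward steps, and each search
becomes an ordinary subword test once the instructions are sorted. In
particular, these basic languages need no test for the absence of a subword.

Grosshans conjectures that threshold dot-depth one languages, enriched with
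modular counting on positions, account for all regular languages in
$\Prog{\J}$. We have not addressed this conjecture, but the insertion argument
of Section~\ref{sec:algebra} may be of use for it.

\end{document}
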